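\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\may}{{\downarrow}}
\newcommand{\must}{{\Downarrow}}
\newcommand{\ob}{{\star}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\ite}[3]{\sy{if}\ #1\ \sy{then}\ #2\ \sy{else}\ #3}

\title{Completeness and Incompleteness of\\ Relational Reasoning about Abstract Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two implementations of an abstract type are usually proved equivalent by a simulation, that is, a relation between their representations which the operations preserve. A single simulation does not always exist, but the standard counterexample is repaired by composing two. We show that no amount of composition makes the method complete. In call-by-value System~F with recursive types and countable choice, there are two contextually equivalent deterministic packages, with finite representation types, that no finite chain of must-simulations connects. The same holds in the deterministic language, and a variant holds in the set-theoretic semantics of simple types for relations of any arity.

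For first-order interfaces we determine how many simulations are needed under countable nondeterminism. For must-approximation, one suffices if the operations terminate, and otherwise no finite number does. For may-approximation, two always suffice and one does not. The intermediate implementation is built by a finite-injury priority argument.
\end{abstract}

\section{Introduction}

An abstract type allows its representation to be changed without clients noticing. The standard way to justify such a change is due to Reynolds and Mitchell \cite{Reynolds,Mitchell86}. One chooses a relation between the two representations and shows that the operations are logically related. We call such a proof a \emph{simulation}. This paper asks whether every valid change of representation can be justified by simulations, if any finite number of intermediate implementations is allowed.

We work in the language of Birkedal, Bizjak and Schwinghammer \cite{BBS}, which has impredicative polymorphism, recursive types and countable choice. They construct a logical relation indexed over $\omega$ for may-convergence and one indexed over $\omega_1$ for must-convergence, and prove that these coincide with the contextual preorders. One of their reasons for using logical relations is that values of different types can be related. Their completeness theorem does not say that this facility is enough. At an encoded existential type their relation quantifies over all clients, so it can hold between two packages without supplying any relation between the representations.

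For deterministic first-order operations, Mitchell showed that a simulation always exists \cite{Mitchell91}. At higher order this fails. Pitts \cite{Pitts98,Pitts05}, following a suggestion of Stark, considers an operation of type $(\alpha\to\two)\to\two$, implemented on the booleans, that converges only if its argument is the identity. In a deterministic language it is equivalent to the divergent operation on an empty representation, yet no relation shows this. However, two simulations suffice for this example, by way of a one-element representation. (We recall this observation being attributed to Dreyer.)

The known complete methods all change the notion of simulation. They use prelogical relations \cite{HS,Leiss}, Kripke relations of varying arity \cite{PR}, or sets of relations \cite{SP}. We know of no earlier result showing that some such change is needed once simulations may be composed. Our main theorem shows that it is.

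\subsection*{Overview of the technical development}

The main counterexample is a box that has its own key locked inside. An operation $\sy{unlock}$ calls a function supplied by the client, and succeeds only if this function returns the key. While that function is running, a second operation $\sy{peek}$ will show the key to another callback. A pure client can therefore see the key, but cannot carry it back to the outermost call of $\sy{unlock}$. So the package is equivalent to one whose operations diverge.

It is harder to exclude all chains, since an intermediate package may have any representation type, nondeterministic operations, and values that no client can reach. We use a sequence of invariants, ``the representation type contains an $n$-key''. The box has an $n$-key for every $n$, the divergent package has none, and a simulation can lower $n$ by at most one.

The positive results use different ideas. For must-approximation, one client can try to reproduce the entire behaviour of an implementation during a single infinite run. If it succeeds, the run determines a simulation. For may-approximation every successful run is finite, and no single simulation need exist. Here we use the fact that biorthogonality tests a relation only against computable contexts. We build an intermediate package whose finite behaviours no such context can separate from the infinite behaviour of the original.

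\subsection*{Summary of contributions}

The table gives the number of simulations needed to prove every valid approximation in each class.
\begin{center}
\begin{tabular}{llll}
Packages & Observation & Simulations & \\ \hline
first-order & may & exactly two & Thm.~\ref{thm:may}, Prop.~\ref{prop:ray}\\
first-order, total & must & one & Thm.~\ref{thm:total}\\
first-order & must & no finite chain & Thm.~\ref{thm:bit}\\
second-order, deterministic & must & no finite chain & Thm.~\ref{thm:box}
\end{tabular}
\end{center}
The last line also holds for the deterministic language (Corollary~\ref{cor:det}), and has a set-theoretic counterpart for relations of arbitrary arity (Theorem~\ref{thm:set}). We leave one case open, namely may-approximation at higher-order interfaces.

\section{A lambda calculus with countable choice}

\subsection{Syntax and operational semantics}

We recall the language of \cite{BBS}:
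\begin{align*}
\tau &::= \alpha\mid\one\mid\tau\times\tau\mid\tau\to\tau\mid\mu\alpha.\tau_1+\dots+\tau_n\mid\forall\alpha.\tau\\
v &::= x\mid\tup{}\mid\tup{v,v}\mid\lambda x.e\mid\sy{in}_i\,v\mid\Lambda\alpha.e\\
e &::= v\mid{?}\mid\sy{proj}_i\,v\mid v\,e\mid\sy{case}\ v\ \sy{of}\ (\sy{in}_i\,x_i.\,e_i)_i\mid v\,\tau\\
E &::= [\,]\mid v\,E
\end{align*}
Typing and call-by-value reduction $\mapsto$ are standard, and enjoy preservation and progress. The term $?$ has type $\sy{nat}=\mu\alpha.\one+\alpha$ and reduces to every numeral. We write $\two=\mu\alpha.\one+\one$ for the booleans, and use $\sy{let}$, $\sy{if}$, sequencing, tuples and binary choice $\sy{or}$ as derived forms. General recursion is definable without $?$, and hence so is every computable function on numerals. At each type, $\Omega$ is a deterministic divergent term.

A \emph{run} of a closed term $e$ is a maximal reduction sequence from $e$, and $v$ is a \emph{result} of $e$ if $e\mapsto^*v$. We write $e\may$ if $e$ has a result, and $e\must$ if all runs of $e$ are finite. Throughout, $\ob$ stands for either $\may$ or $\must$. \emph{Indices} $\beta,\nu,\xi$ range over $\omega$ in the first case and over $\omega_1$ in the second.

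A reduction step is \emph{counted} if it reduces a $\sy{case}$. We write $e\may_\beta$ if $e$ reaches a value with at most $\beta$ counted steps. Inductively, $e\must_\beta$ holds if every term reached from $e$ with exactly one counted step satisfies $\must_\nu$ for some $\nu<\beta$. Both predicates are monotone in $\beta$, and are unaffected by deterministic uncounted steps.

\subsection{The logical relations}

An \emph{indexed relation} $r$ between closed values of two types is a decreasing family $(r_\beta)$ of relations. In \cite{BBS} one also asks that $r_0$ relate all pairs and that $r$ be continuous at limit ordinals. The relations we construct meet these conditions, and our negative results do not use them. Biorthogonality lifts $r$ to evaluation contexts and to terms:
\begin{align*}
r^\bot_\beta&=\{(E,E')\mid\forall\nu\le\beta.\ \forall(v,v')\in r_\nu.\ E[v]\ob_\nu\Rightarrow E'[v']\ob\},\\
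r^{\bot\bot}_\beta&=\{(e,e')\mid\forall\nu\le\beta.\ \forall(E,E')\in r^\bot_\nu.\ E[e]\ob_\nu\Rightarrow E'[e']\ob\}.
\end{align*}
Given an indexed relation $R$ for the type variable $\alpha$, each type has an interpretation $\den\tau R$, and similarly for several variables. We have $\den\alpha R=R$. The type $\one$ is interpreted by the identity, and products componentwise. Functions satisfy $(f,f')\in\den{\tau_1\to\tau_2}R_\beta$ if and only if
\[
(f\,u,f'\,u')\in(\den{\tau_2}R)^{\bot\bot}_\nu\quad\text{for all $\nu\le\beta$ and $(u,u')\in\den{\tau_1}R_\nu$}.
\]
Type abstractions are related if their bodies are related as terms, for every choice of two types and an indexed relation between them. At a recursive type, $\sy{in}_i\,u$ and $\sy{in}_j\,u'$ are related at $\beta+1$ if $i=j$ and $u,u'$ are related at $\beta$ at the unfolded type.

Write $\lesssim^{\mathit{ctx}}_\ob$ for contextual approximation. It is the largest precongruence that preserves $\ob$ on closed terms, and it is closed under substitution of related values. We use the following results.

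\begin{thm}[{\cite[Sections 4 and 5]{BBS}}]\label{thm:BBS}\
\begin{enumerate}
\item (Fundamental property) Let $\vec\alpha;\vec x:\vec\tau\vdash e:\tau$, and let $\vec R$ be indexed relations between $\vec\sigma$ and $\vec\sigma'$. If $(u_i,u_i')\in\den{\tau_i}\vec R_\beta$ for all $i$, then
\[
(e[\vec\sigma/\vec\alpha][\vec u/\vec x],\ e[\vec\sigma'/\vec\alpha][\vec u'/\vec x])\in(\den\tau\vec R)^{\bot\bot}_\beta .
\]
\item Every closed value $v:\tau$ has $(v,v)\in\den\tau_\beta$ for all $\beta$.
\item For closed terms, $e\lesssim^{\mathit{ctx}}_\ob e'$ if and only if $(e,e')\in\den\tau^{\bot\bot}_\beta$ for all $\beta$.
\item If $e\must$, then $e\must_\beta$ for some $\beta<\omega_1$.
\end{enumerate}
\end{thm}

\begin{lem}[Stratified convergence]\label{lem:strat}\
\begin{enumerate}
\item $e\ob$ if and only if $e\ob_\beta$ for some $\beta$.
\item If $E[e]\ob_\beta$, then $e\ob_\beta$.
\item If $e\must_\beta$ and $e\mapsto^*e'$ with $k$ counted steps, then $\beta\ge k$ and $e'\must_\beta$.
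\item If $E[e]\may_\beta$, then $E[v]\may_\beta$ for some result $v$ of $e$.
\end{enumerate}
\end{lem}
\begin{proof}
The statements about $\may$ are immediate. For $\must$, one direction of (1) is Theorem~\ref{thm:BBS}(4). The other is the fundamental property for $e$, used with empty evaluation contexts. Part (2) follows by induction on $\beta$, since steps of $e$ lift to $E[e]$. For (3), an uncounted step preserves $\must_\beta$, and a counted step lowers the index.
\end{proof}

\section{Packages and simulations}

\subsection{Clients}

An \emph{interface} is a finite list of operation names $o:\tau_o$, where $\tau_o$ has at most $\alpha$ free. A \emph{package} $p$ consists of a closed representation type $\sigma$ and a closed value $o^p:\tau_o[\sigma/\alpha]$ for each $o$. A \emph{client} is a well-typed term $c$ in which only $\alpha$ and the operation names are free. We write $c[p]$ for the result of substituting $p$. Define
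\[
p\lesssim_\ob p'\quad\iff\quad c[p]\ob\text{ implies }c[p']\ob\text{ for every client }c .
\]
Packages are \emph{equivalent} if they approximate each other for both $\may$ and $\must$.

This is contextual approximation at the existential type. Let $\tau$ be the product of the $\tau_o$, let $v$ be the tuple of operations of $p$, and put
\[
\sy{pack}\,p=\Lambda\gamma.\lambda f.\ \sy{let}\ g=f\,\sigma\ \sy{in}\ g\,v\ :\ \forall\gamma.(\forall\alpha.\tau\to\gamma)\to\gamma .
\]

\begin{prop}
$p\lesssim_\ob p'$ if and only if $\sy{pack}\,p\lesssim^{\mathit{ctx}}_\ob\sy{pack}\,p'$.
\end{prop}
\begin{proof}
From right to left, instantiate $\gamma$ with $\one$ and pass the function that runs a given client and discards its result.

Conversely, let $f,f'$ be related arguments. By the fundamental property, the body of $\sy{pack}\,p$ with $f$ is related to the same body with $f'$. For each $E'$, the term $E'[\sy{let}\ g=f'\,\alpha\ \sy{in}\ g\,\tup{\vec o}]$ is a client. So we may replace $p$ by $p'$ on the right. Now apply Theorem~\ref{thm:BBS}(3).
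\end{proof}

It is useful to run a client \emph{symbolically}, without fixing a package. We treat $\alpha$ as a base type whose only closed values are constants, called \emph{tokens}, and we treat the operations as function constants. A closed term is then a value, or takes an ordinary step, or is a \emph{call} $E[o\,u]$. Ordinary steps create no tokens. They commute with substituting a package for $\alpha$ and the operations, and values for the tokens.

\subsection{Simulations}

\begin{defi}[Simulation]
An indexed relation $R$ between the representation types \emph{relates} $p$ to $p'$ if $(o^p,o^{p'})\in\den{\tau_o}R_\beta$ for all $o$ and $\beta$.

There is a \emph{$\ob$-simulation} from $p$ to $p'$, written $p\sqsubseteq_\ob p'$, if some $R$ relates $p_0$ to $p'$. Here $p_0$ may be any package with the same representation type as $p$ such that $o^p\lesssim^{\mathit{ctx}}_\ob o^{p_0}$ for all $o$.

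A \emph{chain} of length $N$ is a sequence $q_0\sqsubseteq_\ob q_1\sqsubseteq_\ob\dots\sqsubseteq_\ob q_N$.
\end{defi}

Allowing $p_0$ to differ from $p$ makes the negative results stronger, since arbitrary reasoning at the concrete types is then free. In the positive results we use it only to insert counted steps.

\begin{lem}[Transfer]\label{lem:transfer}
Let $R$ relate $p$ to $p'$. Let $c$ be a client with additional free variables $\vec x:\vec\tau$, and let $(u_i,u_i')\in\den{\tau_i}R_\beta$. If $c[p][\vec u/\vec x]\ob_\beta$, then $c[p'][\vec u'/\vec x]\ob$.
\end{lem}
\begin{proof}
Use the fundamental property. The pair of empty contexts lies in every $r^\bot_\beta$.
\end{proof}

In particular, simulations are sound: $p\sqsubseteq_\ob p'$ implies $p\lesssim_\ob p'$. The next lemma is our only means of extracting information from an unknown relation.

\begin{lem}[Witness]\label{lem:witness}
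Suppose $(f,\lambda y.\Omega)\notin\den{\alpha\to\tau}R_\beta$. Then there are $\xi$ and $(y,y')\in R_\xi$ with $(f\,y)\ob_\xi$.
\end{lem}
\begin{proof}
By the definitions there are $\xi\le\nu\le\beta$, a pair $(y,y')\in R_\nu$ and a context $E$ with $E[f\,y]\ob_\xi$. Use $R_\nu\subseteq R_\xi$ and Lemma~\ref{lem:strat}(2).
\end{proof}

\subsection{First-order interfaces}

An interface is \emph{first-order} if each operation has a type $D\times\alpha^k\to D'\times\alpha^l$, with $D,D'\in\{\one,\two,\sy{nat}\}$. We omit trivial factors in examples. A \emph{transition} of $p$ is a tuple $(o,d,\vec a;d',\vec b)$ such that $\tup{d',\vec b}$ is a result of $o^p\tup{d,\vec a}$. The transitions of a package form a computably enumerable set.

A \emph{name} is a natural number. An \emph{experiment} is a finite or infinite sequence of \emph{moves} $(o,d,\vec n;d',\vec m)$. Each input name in $\vec n$ must be an output of an earlier move, and the output names $\vec m$ must be distinct and new. A \emph{realisation} of an experiment in $p$ is a map $h$ from its names to closed values that sends every move to a transition of $p$.

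\begin{lem}\label{lem:experiments}
For a first-order interface, $p\lesssim_\may p'$ if and only if every finite experiment with a realisation in $p$ has one in $p'$.
\end{lem}
\begin{proof}
Given a finite experiment, consider the client that makes its calls in order and diverges if some returned datum differs from the prescribed $d'$. This client may-converges on exactly the packages that realise the experiment.

Conversely, take a terminating run of $c[p]$, and give a new name to each abstract value returned by a call. This yields a symbolic run, together with a finite experiment realised in $p$. Any realisation in $p'$ instantiates the symbolic run to a terminating run of $c[p']$.
\end{proof}

For first-order interfaces the indices can be removed from the proof obligations. We extend relations to tuples componentwise.

\begin{lem}[First-order simulations]\label{lem:criterion}
Let $R$ be an ordinary relation between the closed values of the representation types of $p$ and $p'$. Consider the following conditions, for all $o$, $d$ and $\vec a\mathrel R\vec a'$.
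\begin{enumerate}
\item Let $\tup{d',\vec b}$ be a result of $o^p\tup{d,\vec a}$, and let $E'$ satisfy $E'[\tup{d',\vec b'}]\may$ whenever $\vec b\mathrel R\vec b'$. Then $E'[o^{p'}\tup{d,\vec a'}]\may$.
\item $o^{p'}\tup{d,\vec a'}\must$, and for each of its results $\tup{d',\vec b'}$ there is a result $\tup{d',\vec b}$ of $o^p\tup{d,\vec a}$ with $\vec b\mathrel R\vec b'$.
\end{enumerate}
Condition (1) implies $p\sqsubseteq_\may p'$, and condition (2) implies $p\sqsubseteq_\must p'$.
\end{lem}
\begin{proof}
Let $|d|$ be the number of injections in the datum $d$. By induction on $d$, if $(d,d_1)\in\den D_\nu$ and $\nu\ge|d|$, then $d=d_1$.

Let $o^{p_0}$ traverse its datum $d$ deterministically, taking more than $|d|$ counted steps, and then call $o^p$. Since $o^p$ is related to itself, and $o^{p_0}u$ reduces deterministically to $o^pu$, Theorem~\ref{thm:BBS} gives $o^p\lesssim^{\mathit{ctx}}_\ob o^{p_0}$. Let $\bar R_0$ relate all pairs, and let $\bar R_\beta=R$ for $\beta>0$. We show that $\bar R$ relates $p_0$ to $p'$.

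As the families are decreasing, it suffices to consider arguments $\tup{d,\vec a}$, $\tup{d_1,\vec a'}$ and contexts $E,E'$ that are related at the same index $\nu$, with $E[o^{p_0}\tup{d,\vec a}]\ob_\nu$. Then $\nu>|d|$, so $d=d_1$ and $\vec a\mathrel R\vec a'$. Moreover, for all $d'$ and all $\vec b\mathrel R\vec b'$,
\[
E[\tup{d',\vec b}]\ob_\nu\quad\text{implies}\quad E'[\tup{d',\vec b'}]\ob .
\]
In the may case, the premise holds for some result of $o^p\tup{d,\vec a}$ by Lemma~\ref{lem:strat}(4), and condition (1) applies. In the must case it holds for every result by Lemma~\ref{lem:strat}(3). Condition (2) then gives $E'[u']\must$ for every result $u'$ of the must-convergent term $o^{p'}\tup{d,\vec a'}$. Hence $E'[o^{p'}\tup{d,\vec a'}]\must$.
\end{proof}

Condition (1) holds, in particular, if every result on the left has an $R$-related result on the right. But it is weaker than this, and the next section depends on the difference.

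\section{May theory of first-order packages}

We first show that one simulation is not enough. Consider the interface with $\sy{new}:\one\to\alpha$ and $\sy{edge}:\alpha\times\alpha\to\one$, and two packages in which $\sy{new}$ may return any value of the representation type.
\begin{itemize}
\item In $p_{\mathrm{ray}}$ the representation is $\sy{nat}$, and $\sy{edge}\tup{i,j}$ converges exactly when $j=i+1$.
\item In $p_{\mathrm{paths}}$ it is $\sy{nat}\times\sy{nat}$, and $\sy{edge}\tup{\tup{m,i},\tup{m',j}}$ converges exactly when $m=m'$ and $j=i+1\le m$.
\end{itemize}

\begin{prop}\label{prop:ray}
We have $p_{\mathrm{ray}}\lesssim_\may p_{\mathrm{paths}}$, but not $p_{\mathrm{ray}}\sqsubseteq_\may p_{\mathrm{paths}}$.
\end{prop}
\begin{proof}
A realisation of a finite experiment in $p_{\mathrm{ray}}$ gives one in $p_{\mathrm{paths}}$ under $i\mapsto\tup{m,i}$, for large $m$. So the approximation follows from Lemma~\ref{lem:experiments}.

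Suppose $p_0$ and $R$ form a simulation. Choose $s_i$ with $\sy{edge}^{p_0}\tup{i,i+1}\may_{s_i}$, and let $N_i=\max_{j\le i}s_j$. Let $f_i:\sy{nat}\to\one$ converge only on $i$, and only after at least $N_i$ counted steps. Then $f_i(\sy{new}^{p_0}\tup{})\may_\beta$ for some $\beta$.

The term $(\lambda y.\Omega)(\sy{new}\tup{})$ has no result in any package. So by Lemma~\ref{lem:transfer}, $f_i$ is not related to $\lambda y.\Omega$ at $\beta$. Lemma~\ref{lem:witness} now gives $b_i$ with $(i,b_i)\in R_{N_i}$. Both $(i,b_i)$ and $(i+1,b_{i+1})$ lie in $R_{s_i}$, so $\sy{edge}\tup{b_i,b_{i+1}}$ converges in $p_{\mathrm{paths}}$ for every $i$. But that package has no infinite path.
\end{proof}

\begin{thm}[Two simulations suffice]\label{thm:may}
Let $p,p'$ be packages for a first-order interface. Then $p\lesssim_\may p'$ if and only if there is a package $q$, with representation type $\sy{nat}$, such that $p\sqsubseteq_\may q\sqsubseteq_\may p'$.
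\end{thm}

The direction from right to left is soundness. For the other direction we construct $q$ by a priority argument of the usual finite-injury kind \cite{Soare}.

\subsection{The construction}

A \emph{requirement} $\rho$ consists of
\begin{itemize}
\item a transition $(o,d,\vec a;d',\vec b)$ of $p$,
\item a tuple $\vec n$ of names, of the same length as $\vec a$, and
\item an evaluation context $E$ accepting the result type of $o$, with $\alpha$ read as $\sy{nat}$.
\end{itemize}
We code a requirement together with a reduction sequence and a typing derivation that witness these conditions. The set of codes is then decidable. We identify requirements with their codes and order them numerically.

The construction maintains a finite stack, initially empty. An \emph{entry} on the stack consists of a requirement $\rho$ and a tuple $\vec m$ of new names, of the same length as $\vec b$. These names receive the \emph{labels} $\ell(\vec m)=\vec b$, which never change. A name is \emph{live} while the entry that created it is on the stack.

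A requirement is \emph{eligible} if it is not on the stack, it has not been committed (see below), and its names $\vec n$ are live with $\ell(\vec n)=\vec a$. At stage $t$ we do the following.
\begin{enumerate}
\item Suppose that for some entry $(\rho,\vec m)$ the term $E[\tup{d',\vec m}]$ has a terminating run with code at most $t$. Take the lowest such entry and \emph{commit} it, together with its requirement. This means that we enumerate the move $(o,d,\vec n;d',\vec m)$ into a set $C$. Then remove this entry and all entries above it.
\item Otherwise, push an entry for the least eligible requirement $\rho\le t$, if there is one.
\end{enumerate}

The construction is computable. The operation $o^q\tup{d,\vec n}$ chooses a number $t$ and runs the construction up to stage $t$. If that stage commits a move $(o,d,\vec n;d',\vec m)$, it returns $\tup{d',\vec m}$, and otherwise it diverges. Thus the transitions of $q$ are exactly the moves in $C$.

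Call an entry \emph{permanent} if it is never removed, and likewise the names it creates. For a permanent entry, $E[\tup{d',\vec m}]$ has no result, since otherwise clause (1) would eventually remove it.

\begin{lem}\label{lem:injury}
Let $\rho$ be a requirement whose names $\vec n$ are permanent, with $\ell(\vec n)=\vec a$. Then $\rho$ is committed or has a permanent entry.
\end{lem}
\begin{proof}
Suppose $\rho$ is never committed. Choose a stage $t_0>\rho$ by which the names $\vec n$ exist. From then on, $\rho$ is eligible whenever it is off the stack. At such stages only requirements $\le\rho$ are pushed.

Let $F$ be the finite set of requirements that are $\le\rho$ or are on the stack at $t_0$. After $t_0$, every entry that does not lie above an entry for $\rho$ has its requirement in $F$. Each requirement is committed at most once, so there is a stage $t_1\ge t_0$ after which no member of $F$ is committed.

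If $\rho$ is on the stack at some time after $t_1$, then neither its entry nor a lower one is ever committed, so its entry is permanent. Otherwise nothing is committed after $t_1$. Then every later stage pushes a different requirement $\le\rho$, which is impossible.
\end{proof}

\subsection{The two simulations}

\begin{proof}[Proof of Theorem~\ref{thm:may}]
For $p\sqsubseteq_\may q$, let $R=\{(\ell(n),n)\mid n\text{ permanent}\}$. We check Lemma~\ref{lem:criterion}(1). Let $\vec a\mathrel R\vec n$, and let $(o,d,\vec a;d',\vec b)$ be a transition of $p$. Let $E'$ satisfy $E'[\tup{d',\vec m}]\may$ whenever $\vec b\mathrel R\vec m$.

These data form a requirement. If it had a permanent entry, with names $\vec m$, then $\vec b\mathrel R\vec m$ would hold although $E'[\tup{d',\vec m}]$ has no result. So by Lemma~\ref{lem:injury} the requirement is committed. Hence $o^q\tup{d,\vec n}$ has a result $\tup{d',\vec m}$ with $E'[\tup{d',\vec m}]\may$, as required.

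For $q\sqsubseteq_\may p'$, let $C_0$ be the least subset of $C$ that contains every move of $C$ whose inputs are all outputs of moves in $C_0$. We identify committed entries with their moves. For a committed entry $e$, consider the stack just after $e$ was pushed. The \emph{root} of $e$ is the lowest entry on that stack that is ever committed. Roots have two properties.
\begin{itemize}
\item Only finitely many entries have a given root, since they are all pushed during the finite time that the root spends on the stack.
\item If $e$ uses an output of a committed entry $e'$, then $e$ and $e'$ have the same root. Indeed, $e'$ is on the stack when $e$ is pushed, and the entries below $e'$ have not changed since $e'$ was pushed.
\end{itemize}
So the roots partition $C_0$ into finite parts with disjoint sets of names. Each part, listed in the order of pushing, is an experiment, and $\ell$ realises it in $p$. By Lemma~\ref{lem:experiments}, each part has a realisation in $p'$. Let $h$ be the union of these realisations.

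Suppose $\vec n$ lies in the domain of $h$, and $\tup{d',\vec m}$ is a result of $o^q\tup{d,\vec n}$. The corresponding move is in $C$, and hence in $C_0$. So $\tup{d',h(\vec m)}$ is a result of $o^{p'}\tup{d,h(\vec n)}$. Thus the graph of $h$ satisfies Lemma~\ref{lem:criterion}(1).
\end{proof}

\begin{rem}
The operations of $q$ never return a value in the range of $R$. The first simulation exists only because of biorthogonality, and this cannot be avoided.

To see this, replace $r^{\bot\bot}_n$ by the direct lifting. This relates $e$ to $e'$ if every result $v$ of $e$ reached in $j\le n$ counted steps has a result $v'$ of $e'$ with $(v,v')\in r_{n-j}$. Allow $p_0$ to differ from $p$ only by extra steps. Suppose $a_0,a_1,\ldots$ are results of $\sy{new}\tup{}$ that form an infinite path. For each $a_i$, choose a result on the right that is related to it at an index covering the two adjacent calls of $\sy{edge}$. These results again form an infinite path. So with the direct lifting no chain leads from $p_{\mathrm{ray}}$ to $p_{\mathrm{paths}}$.
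\end{rem}

\section{Must theory of first-order packages}

\subsection{Total packages}

The \emph{reachable} values of a first-order package form the least set that contains the outputs of a transition whenever it contains the inputs. The package is \emph{total} if every operation must-converges whenever its abstract arguments are reachable. A total operation may still have infinitely many results.

\begin{thm}[One simulation suffices]\label{thm:total}
Let $p,p'$ be packages for a first-order interface, with $p$ total. Then $p\lesssim_\must p'$ if and only if $p\sqsubseteq_\must p'$.
\end{thm}
\begin{proof}
Assume $p\lesssim_\must p'$. We computably enumerate an experiment $X$, with a realisation $h'$ in $p'$, that has the following property.
\begin{quote}
(U) For every tuple $\vec n$ of names of $X$ and every transition $(o,d,h'(\vec n);d',\vec b)$ of $p'$, there is a move $(o,d,\vec n;d',\vec m)$ in $X$ with $h'(\vec m)=\vec b$.
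\end{quote}
At stage $t$, consider the names created so far and the transitions of $p'$ found within $t$ steps of their enumeration. Append a move with new output names for each of the finitely many resulting instances of (U) not yet treated.

Let $c$ be the following deterministic client. It carries out the enumeration of $X$, and keeps a list that assigns an abstract value to each name. Whenever a move appears, it makes the corresponding call. If the returned datum differs from $d'$, it halts. Otherwise it records the returned abstract values and continues. If no further move appears, it continues the enumeration forever.

The term $c[p']$ has an infinite run, namely the one that follows $h'$. So $c[p]$ has an infinite run too. All values recorded in this run are reachable, so every call returns. The run therefore performs every move of $X$ with the prescribed datum, and it determines a realisation $h$ of $X$ in $p$. Put
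\[
R=\{(h(n),h'(n))\mid n\text{ a name of }X\}.
\]

We check Lemma~\ref{lem:criterion}(2) for arguments $h(\vec n)$ and $h'(\vec n)$. Consider the client that behaves like $c$ on a finite prefix of $X$ containing $\vec n$, then calls $o$ on $d$ and the values recorded for $\vec n$, and halts. It must-converges on $p$ by totality, and hence on $p'$. One of its runs on $p'$ reaches the call $o^{p'}\tup{d,h'(\vec n)}$, so this call must-converges.

By (U), every result of this call has the form $\tup{d',h'(\vec m)}$ for a move $(o,d,\vec n;d',\vec m)$ of $X$. The related value $\tup{d',h(\vec m)}$ is a result of $o^p\tup{d,h(\vec n)}$.
\end{proof}

\begin{cor}
If total first-order packages must-approximate each other, then they are equivalent. Each of the four approximations is then proved by one simulation.
\end{cor}
\begin{proof}
The converse of the relation $R$ above satisfies Lemma~\ref{lem:criterion}(1). So $p\lesssim_\must p'$ also gives $p'\sqsubseteq_\may p$.
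\end{proof}

\subsection{Partial packages}

Without totality the theorem fails, even for chains. Consider the interface
\[
\sy{new}:\one\to\alpha,\qquad\sy{eq}:\alpha\times\alpha\to\two,\qquad\sy{test}^+,\sy{test}^-:\alpha\to\one .
\]
Both packages use the representation $\two$. In both, $\sy{new}\tup{}$ is $\sy{true}\ \sy{or}\ \sy{false}$, and $\sy{eq}$ is equality. Write $\Theta=\tup{}\ \sy{or}\ \Omega$. In $p_{\mathrm{bit}}$,
\[
\sy{test}^+=\lambda x.\,\ite x{\tup{}}\Theta,\qquad
\sy{test}^-=\lambda x.\,\ite x\Theta{\tup{}} .
\]
In $p_{\mathrm{blind}}$, both tests are $\lambda x.\Theta$.

\begin{thm}\label{thm:bit}
The packages $p_{\mathrm{bit}}$ and $p_{\mathrm{blind}}$ are equivalent, but no chain of must-simulations leads from $p_{\mathrm{bit}}$ to $p_{\mathrm{blind}}$.
\end{thm}
\begin{proof}
The two packages have the same transitions, so they are may-equivalent by Lemma~\ref{lem:experiments}.

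For must-equivalence, run a client symbolically with two tokens, standing for $\sy{true}$ and $\sy{false}$. Up to the first call of a test, the packages allow the same runs, and this set of runs is closed under exchanging the tokens. If no run calls a test, there is nothing more to show. If some run does, the client may diverge on $p_{\mathrm{blind}}$. Either that run or its mirror image reaches $\Theta$ in $p_{\mathrm{bit}}$, so the client may diverge there too.

For a sign $s\in\{+,-\}$, define clients with a free variable $x:\alpha$ by
\begin{align*}
T^s_0(x)&=\sy{test}^s\,x,\\
T^s_{n+1}(x)&=\bigl(\lambda y.\,\ite{\sy{eq}\tup{x,y}}{T^s_n(y)}{T^{-s}_n(y)}\bigr)(\sy{new}\tup{}).
\end{align*}
Say that $q$ has \emph{depth $n$} if $T^s_n(x)[q]\must$ for some sign $s$ and some closed value $x$ of its representation type. By induction on $n$, both $T^+_n(\sy{true})$ and $T^-_n(\sy{false})$ must-converge in $p_{\mathrm{bit}}$. So $p_{\mathrm{bit}}$ has every depth, whereas $p_{\mathrm{blind}}$ does not have depth $0$.

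It remains to show that if $q\sqsubseteq_\must q'$ and $q$ has depth $n+1$, then $q'$ has depth $n$. Contextual approximation of the operations preserves depth, so we may assume that some $R$ relates $q$ to $q'$. Write $T^s_{n+1}(x)[q]$ as $f(\sy{new}^q\tup{})$, and suppose it satisfies $\must_\beta$.

The term $(\lambda y.\Omega)(\sy{new}^{q'}\tup{})$ does not must-converge. So by Lemma~\ref{lem:transfer}, $f$ is not related to $\lambda y.\Omega$ at $\beta$. Lemma~\ref{lem:witness} gives $(y,y')\in R_\xi$ with $(f\,y)\must_\xi$. Then $(f\,y)\must$, so $\sy{eq}^q\tup{x,y}$ has a result. Hence $f\,y$ reduces to $T^{s'}_n(y)[q]$ for some sign $s'$. This term satisfies $\must_\xi$ by Lemma~\ref{lem:strat}(3), and Lemma~\ref{lem:transfer} gives $T^{s'}_n(y')[q']\must$.
\end{proof}

\section{Higher-order packages}

At second order, chains are incomplete even when the packages make no choices. Consider the interface
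\[
\sy{unlock}:(\alpha\to\alpha)\to\one,\qquad\sy{peek}:\alpha\times(\alpha\to\two)\to\two .
\]
The package $p_{\mathrm{box}}$ has representation $\two$ and operations
\[
\sy{unlock}=\lambda k.\,\ite{k\,\sy{false}}{\tup{}}\Omega,\qquad
\sy{peek}=\lambda\tup{y,k}.\,k\,\sy{true}.
\]
The package $p_\Omega$ has representation $\one$, and both of its operations are $\lambda z.\Omega$.

\begin{thm}[Incompleteness of simulation]\label{thm:box}
The packages $p_{\mathrm{box}}$ and $p_\Omega$ are equivalent, but no chain of must-simulations leads from $p_{\mathrm{box}}$ to $p_\Omega$.
\end{thm}

\subsection{The equivalence}

We run clients symbolically with two tokens, $\sy{tag}$ and $\sy{key}$, which stand for $\sy{false}$ and $\sy{true}$. We add an auxiliary constant $\sy{check}:\alpha\to\one$, which clients do not mention, and the rules
\begin{align*}
\sy{unlock}\,k&\mapsto\sy{check}\,(k\,\sy{tag}), & \sy{check}\,\sy{key}&\mapsto\tup{},\\
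\sy{peek}\tup{y,k}&\mapsto k\,\sy{key}, & \sy{check}\,\sy{tag}&\mapsto\Omega .
\end{align*}
Under the substitution of $p_{\mathrm{box}}$, each rule becomes a nonempty deterministic reduction sequence. So the symbolic runs of a client $c$ correspond to the runs of $c[p_{\mathrm{box}}]$, with finite runs corresponding to finite runs.

\begin{lem}[Tokens do not escape]\label{lem:tokens}
If a closed symbolic term $e$ has a result $v$, then every token in $v$ occurs in $e$.
\end{lem}
\begin{proof}
We use induction on the length of the reduction. If the first step is not a call of $\sy{unlock}$ or $\sy{peek}$, it creates no token, and the induction hypothesis applies.

Otherwise $e=E[o\,u]$, and the reduction has the form $E[o\,u]\mapsto^+E[w]\mapsto^*v$, where $w$ is a closed value of type $\one$ or $\two$. Such a value contains no token. Apply the induction hypothesis to $E[w]\mapsto^*v$.
\end{proof}

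\begin{lem}\label{lem:boxequiv}
The packages $p_{\mathrm{box}}$ and $p_\Omega$ are equivalent.
\end{lem}
\begin{proof}
Up to its first call, a symbolic run of a client is independent of the package and contains no token. The first call cannot be of $\sy{peek}$, which needs a closed value of type $\alpha$. So it is $\sy{unlock}\,k$, for some $k$ without tokens.

By Lemma~\ref{lem:tokens}, the only possible result of $k\,\sy{tag}$ is $\sy{tag}$. Hence $\sy{unlock}\,k$ has no result in $p_{\mathrm{box}}$. In both packages, therefore, every run that reaches a call is infinite. The runs that reach no call are the same in both.
\end{proof}

\subsection{Keys}

We define clients with additional free variables $y,z:\alpha$ and $k_1,k_2:\alpha\to\two$. First let
\[
W(y,k_1,k_2)=\ite{\sy{peek}\tup{y,k_1}}{\bigl(\ite{\sy{peek}\tup{y,k_2}}\Omega{\tup{}}\bigr)}\Omega .
\]
This term checks that $\sy{peek}$ answers $\sy{true}$ for $k_1$ and $\sy{false}$ for $k_2$.

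In no package does a closed instance $W(y,k,k)$ must-converge. If $\sy{peek}\tup{y,k}$ has an infinite run or the result $\sy{false}$, this is clear. Otherwise it has the result $\sy{true}$, and the run that takes this result twice reaches $\Omega$.

Next, for $b\in\{\sy{true},\sy{false}\}$, let
\begin{align*}
V_0(z)&=\sy{unlock}(\lambda y.z),\\
k^b_n&=\lambda z.\,(V_n(z);\,b),\\
V_{n+1}(z)&=\sy{unlock}\bigl(\lambda y.\,(W(y,k^{\sy{true}}_n,k^{\sy{false}}_n);\,z)\bigr).
\end{align*}
An \emph{$n$-key} of a package $q$ is a closed value $z$ of its representation type such that $V_n(z)[q]\must$. A key need not be obtainable by any client.

In $p_{\mathrm{box}}$, the value $\sy{true}$ is a $0$-key. If it is an $n$-key, then $\sy{peek}\tup{y,k^b_n}$ evaluates to $b$ for every $y$. So $W(y,k^{\sy{true}}_n,k^{\sy{false}}_n)$ converges, and $\sy{true}$ is an $(n+1)$-key. Thus $p_{\mathrm{box}}$ has an $n$-key for every $n$. Clearly $p_\Omega$ has no $0$-key.

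\begin{lem}[Keys descend]\label{lem:keys}
Let $q\sqsubseteq_\must q'$, and suppose $\sy{unlock}^{q'}(\lambda y.\Omega)$ does not must-converge. If $q$ has an $(n+1)$-key, then $q'$ has an $n$-key.
\end{lem}
\begin{proof}
Contextual approximation of the operations preserves keys, so we may assume that some $R$ relates $q$ to $q'$. Let $z$ be an $(n+1)$-key of $q$. Write $V_{n+1}(z)[q]$ as $\sy{unlock}^qK$, and suppose it satisfies $\must_\beta$.

If $(K,\lambda y.\Omega)$ were in $\den{\alpha\to\alpha}R_\beta$, then Lemma~\ref{lem:transfer} would give $\sy{unlock}^{q'}(\lambda y.\Omega)\must$, contrary to assumption. So Lemma~\ref{lem:witness} yields $(y,y')\in R_\nu$ with $(K\,y)\must_\nu$. By Lemma~\ref{lem:strat}(2),
\[
W(y,k^{\sy{true}}_n,k^{\sy{false}}_n)[q]\,\must_\nu .
\]

Suppose both $k^{\sy{true}}_n[q]$ and $k^{\sy{false}}_n[q]$ were related to $\lambda z.\Omega$ in $\den{\alpha\to\two}R_\nu$. Applying Lemma~\ref{lem:transfer} to the client $W(y,k_1,k_2)$ would give
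\[
W(y',\lambda z.\Omega,\lambda z.\Omega)[q']\,\must ,
\]
which we have seen to be impossible.

So some $k^b_n[q]$ is not related to $\lambda z.\Omega$ at $\nu$. A second use of Lemma~\ref{lem:witness} gives $(z_0,z_0')\in R_\xi$ with $(k^b_n[q]\,z_0)\must_\xi$. Then $V_n(z_0)[q]\must_\xi$ by Lemma~\ref{lem:strat}(2). By Lemma~\ref{lem:transfer}, $z_0'$ is an $n$-key of $q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
The equivalence is Lemma~\ref{lem:boxequiv}. Suppose
\[
p_{\mathrm{box}}=q_0\sqsubseteq_\must q_1\sqsubseteq_\must\dots\sqsubseteq_\must q_N=p_\Omega .
\]
By soundness, $q_i\lesssim_\must p_\Omega$ for every $i$. So the client $\sy{unlock}(\lambda y.\Omega)$ does not must-converge on any $q_i$. Since $q_0$ has an $N$-key, Lemma~\ref{lem:keys} shows that $q_i$ has an $(N-i)$-key. Hence $p_\Omega$ has a $0$-key, a contradiction.
\end{proof}

\begin{cor}\label{cor:det}
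Consider the language without $?$, with the $\omega$-indexed logical relation defined over its own terms and contexts. There too, $p_{\mathrm{box}}$ and $p_\Omega$ are contextually equivalent, and no chain of simulations leads from the first to the second.
\end{cor}
\begin{proof}
The fundamental property holds by the proof in \cite{BBS}, with the case of $?$ omitted. Both packages and all the test terms above are deterministic, and $\may$ coincides with $\must$. So the argument applies with $\may_\beta$ in place of $\must_\beta$.
\end{proof}

\subsection{The set-theoretic case}

The obstruction is not caused by step-indexing, biorthogonality or divergence. Consider the simply typed $\lambda$-calculus with products, booleans, conditionals and a base type $\alpha$. A \emph{set-theoretic package} interprets $\alpha$ by any set, and the operations by elements of the full type hierarchy. Two such packages are equivalent if they give every closed boolean client the same value.

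Given a family of packages with carriers $(X_i)_{i\in I}$, extend a relation $R\subseteq\prod_iX_i$ to all types by the usual logical clauses, with equality at $\two$. If the operations are then related, we say that the members of the family are \emph{linked}. Linked packages are equivalent, by the basic lemma of logical relations. The arity $I$ is arbitrary.

\begin{thm}\label{thm:set}
There are equivalent finite set-theoretic packages that no finite chain of links connects.
\end{thm}
\begin{proof}
Use the previous interface, but let $\sy{unlock}$ return a boolean. The first package has carrier $\{\sy{tag},\sy{key}\}$, with $\sy{unlock}(k)$ true exactly when $k(\sy{tag})=\sy{key}$, and $\sy{peek}(y,k)=k(\sy{key})$. The second has a one-element carrier, and both operations are constantly false.

The operations of the first package are definable when $\alpha$ is read as $\two$. So symbolic call-by-value evaluation terminates, and it preserves denotations. Lemma~\ref{lem:tokens} holds with the same proof. Thus every outermost call is of $\sy{unlock}$, has an argument without tokens, and returns false. The same evaluation is therefore valid in the second package, and the two are equivalent.

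Let $\mathbf f$ be the constantly false predicate, and define terms of type $\alpha\to\two$ by
\begin{align*}
V_0(z)&=\sy{unlock}(\lambda y.z),\\
V_{n+1}(z)&=\sy{unlock}\bigl(\lambda y.\,\ite{\sy{peek}(y,V_n)\ne\sy{peek}(y,\mathbf f)}zy\bigr).
\end{align*}
An $n$-key is an element at which $V_n$ is true. The element $\sy{key}$ is an $n$-key of the first package for every $n$, and the second package has no $0$-key. In every package on a chain between them, $\sy{unlock}(\mathrm{id})$ is false.

Let $q,q'$ be consecutive packages on such a chain. We may assume that they occupy different coordinates $i,j$ of a linking relation $R$. Suppose $z$ is an $(n+1)$-key of $q$, and let $K$ be the argument of $\sy{unlock}$ in $V_{n+1}(z)$.

The family with $K$ at $i$ and the identity elsewhere is not related, because $\sy{unlock}$ maps it to true at $i$ and to false at $j$. So some $\vec y\in R$ has $K(y_i)\ne y_i$. Hence $\sy{peek}(y_i,V_n)\ne\sy{peek}(y_i,\mathbf f)$ in $q$.

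The family that is $\mathbf f$ everywhere is related. So the family with $V_n$ at $i$ and $\mathbf f$ elsewhere is not, since otherwise both sides of this inequality would equal $\sy{peek}(y_j,\mathbf f)$ in $q'$. Hence $V_n(z_i)$ is true for some $\vec z\in R$. By the basic lemma, $z_j$ is an $n$-key of $q'$. Induction along the chain gives a contradiction, as before.
\end{proof}

\section{Comparison to earlier work}

The language, the logical relations and Theorem~\ref{thm:BBS} are from \cite{BBS}. Our results are consistent with the completeness theorem of that paper. The values $\sy{pack}\,p_{\mathrm{box}}$ and $\sy{pack}\,p_\Omega$ are logically related, but this cannot be shown by relating representations. The proof of Lemma~\ref{lem:keys} uses the logical relation only through Lemmas~\ref{lem:transfer} and~\ref{lem:witness}, so it applies to any other lifting of value relations for which these hold.

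The closest negative result is the example of Pitts and Stark \cite{Pitts98,Pitts05}, which excludes a single relation. Theorem~\ref{thm:box} and Corollary~\ref{cor:det} exclude all finite chains, through arbitrary intermediate implementations.

Honsell and Sannella \cite{HS} and Lei\ss{} \cite{Leiss} obtain completeness by weakening the clause for functions. Power and Robinson \cite{PR} obtain it from Kripke relations of varying arity in the style of Jung and Tiuryn \cite{JT}. Sumii and Pierce \cite{SP} use sets of relations, which record what a client has learnt so far. Theorem~\ref{thm:set} shows that these devices cannot be replaced by composing ordinary logical relations on full type hierarchies, whatever their arity.

Simulations between nondeterministic data types, and their relation to observation, were studied by Nipkow \cite{Nipkow86,Nipkow87}. We have not been able to consult the second of these papers, and it may anticipate part of Theorem~\ref{thm:total}. The idea behind that theorem, that copying lets tests see branching structure, is also found in Abramsky's work \cite{Abramsky}.

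Theorem~\ref{thm:may} resembles the joint completeness of forward and backward simulations \cite{HHS}, and its intermediate package plays the role of a prophecy variable \cite{AL}. It differs in that both steps use the same forward rule, and no finiteness assumption is made about the choices. We know of no earlier use of a priority argument to construct a logical relation.

We do not know whether chains of may-simulations are complete at higher-order interfaces. The proof of Lemma~\ref{lem:keys} does not apply, because $W(y,k,k)$ may-converges when $\sy{peek}$ can return both booleans. The proof of Theorem~\ref{thm:may} does not apply either, because a value passed to a callback is available only within that callback.

\end{document}
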